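# Unlocking of the dipole oscillations of an attractive bosonic mixture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two strongly attracting condensates with different trap frequencies are expected to oscillate together, at the mass-weighted rms trap frequency. We show that this value is a strict upper bound on the lowest dipole frequency, and that large imbalanced clouds do not approach it at the mean-field collapse. In the Thomas-Fermi regime we map the mixture exactly onto two condensates, a core and a halo, coupled only through their kinetic energy. This gives closed-form bounds on the dipole frequencies and their exact behavior at collapse. We then treat the full Gross-Pitaevskii equations with the Lee-Huang-Yang term, in anisotropic traps and on both sides of the collapse threshold. We prove that the motion of a large dilute mixture near threshold splits into two lines. The amount of excess atoms sets the weights of the lines but does not shift them. The locked frequency is their centroid.

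## I. Introduction

Mixtures of ultracold gases allow one to study how two superfluids exchange momentum under controlled conditions. The simplest probe is the center-of-mass (CM) motion. A single gas in a harmonic trap oscillates at the trap frequency whatever its interactions [1]. In a mixture, the shifts from the bare frequencies measure the coupling between the components, as observed in Bose-Fermi [2], spin [3] and heteronuclear Bose [4] systems.

Cavicchioli *et al.* [5] followed the dipole modes of a $^{41}$K-$^{87}$Rb condensate from weak attraction to beyond the mean-field collapse. They concluded that at strong attraction the two species lock, and that the lower frequency tends to

$$\omega_b=\sqrt{\frac{M_1\omega_1^2+M_2\omega_2^2}{M_1+M_2}}. \tag{1}$$

Here $M_i=N_im_i$ is the total mass of species $i$ and $\omega_i$ is its trap frequency. Fort and Modugno [6] derived Eq. (1) as the strong-coupling limit of the sum-rule approach [7], which they showed to be equivalent to an Ehrenfest model of rigidly displaced clouds. They also found numerically that this model loses accuracy for the upper mode and for imbalanced mixtures.

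Near collapse, an imbalanced mixture forms a dense core surrounded by the excess atoms [8–11]. Its ground states, breathing modes and expansion have been studied numerically [10,11]. Hydrodynamic modes are known for phase-separated condensates [12], and buoyancy shifts for a small condensate in a Fermi gas [13]. To our knowledge, neither the error of Eq. (1) nor the true dipole motion in the collapse limit has been determined.

In this work we bound that error from below and determine the limit. We find that the lower frequency is not monotonic in the attraction: it rises and then returns to a bare trap frequency. Near threshold, Eq. (1) is replaced by a two-frequency law, Eq. (13), which we prove with an error estimate in the model used in Ref. [5]. All results are analytical, and the proofs are given in the Appendices.

## II. System

We consider the extended Gross-Pitaevskii (GP) energy

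$$E=\int\Big[\sum_i\Big(\frac{\hbar^2}{2m_i}|\nabla\psi_i|^2+V_in_i\Big)+\mathcal E\Big],$$

$$\mathcal E=\tfrac12g_{11}n_1^2+\tfrac12g_{22}n_2^2+g_{12}n_1n_2+\mathcal E_{\rm LHY}, \tag{2}$$

with $n_i=|\psi_i|^2$, $g_{ii}>0$ and $g_{12}<0$. The Lee-Huang-Yang (LHY) term is [5,8,14]

$$\mathcal E_{\rm LHY}=\frac{8}{15\pi^2\hbar^3}\big(m_1^{3/5}g_{11}n_1+m_2^{3/5}g_{22}n_2\big)^{5/2}.$$

Subscripts on $\mathcal E$ denote derivatives with respect to $n_1,n_2$. The traps are $V_i=\frac12m_i\sum_k\omega_{k,i}^2x_k^2$, with arbitrary anisotropy. We write $\omega_i=\omega_{z,i}$ and take $\omega_1>\omega_2$, as for K (1) and Rb (2).

A dipole mode is a Bogoliubov mode that is odd in $z$ and even in $x$ and $y$. The two lowest dipole frequencies are $\omega_-$ and $\omega_+$, and $Z_i$ is the CM coordinate of species $i$. The imbalance and the distance from collapse are

$$\alpha=N_1/N_2,\qquad \theta=1-g_{12}^2/(g_{11}g_{22}).$$

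We attach $\gamma$ atoms of species 2 to each atom of species 1 and call the result the *core*. The remainder, of density $n_h=n_2-\gamma n_1$, is the *halo*. We define

$$m_c=m_1+\gamma m_2,\qquad m_c\omega_{k,c}^2=m_1\omega_{k,1}^2+\gamma m_2\omega_{k,2}^2, \tag{3}$$

together with $\omega_c=\omega_{z,c}$, $N_h=N_2-\gamma N_1$, $M_c=m_cN_1$, $M_h=m_2N_h$ and $M=M_c+M_h$. Then

$$\omega_b^2=(M_c\omega_c^2+M_h\omega_2^2)/M. \tag{4}$$

We use $\gamma=|g_{12}|/g_{22}$ in Sec. III and $\gamma=\sqrt{g_{11}/g_{22}}$ in Sec. IV. The two choices agree at $\theta=0$.

## III. Coupled dipole oscillations

The first result holds for all atom numbers. It requires only that the LHY term not reverse the sign of the interspecies coupling.

**Result 1.** *If $\mathcal E_{12}<0$ for all densities up to the peak densities of the ground state, then*

$$\omega_2<\omega_-<\omega_b. \tag{5}$$

The upper bound is the sum-rule estimate, made strict. The lower bound is proved in Appendix A.

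To locate $\omega_-$ within this interval we turn to the Thomas-Fermi (TF) regime, where quantum pressure and the LHY term are dropped and $0<\theta<1$. The interaction is then $\frac12\theta g_{11}n_1^2+\frac12g_{22}n_h^2$, and the known equilibrium profiles [15] read

$$n_1=\frac{(\mu_c-V_1-\gamma V_2)_+}{\theta g_{11}},\qquad n_h=\frac{(\mu-V_2)_+}{g_{22}}, \tag{6}$$

where $(\cdot)_+$ is the positive part. They occupy ellipsoids $\mathcal C$ and $\mathcal H$. We assume $\mathcal C\subset\mathcal H$, which always holds near collapse if $\alpha<\sqrt{g_{22}/g_{11}}$.

Let $\rho_c=m_cn_1$, $\rho_h=m_2n_h$ and $\beta=\gamma m_2/m_1$. Appendix B shows that the squared frequencies are exactly the stationary values of $(D_0+D_e)/B$, where

$$D_0=\int\big(\rho_c|\nabla\varphi_c|^2+\rho_h|\nabla\varphi_h|^2\big),\qquad D_e=\beta\int\rho_c|\nabla\varphi_c-\nabla\varphi_h|^2,$$

$$B=\frac{m_c^2}{\theta g_{11}}\int_{\mathcal C}\varphi_c^2+\frac{m_2^2}{g_{22}}\int_{\mathcal H}\varphi_h^2. \tag{7}$$

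Without $D_e$, this describes two independent condensates [16] with Kohn modes at $\omega_c$ and $\omega_2$. Their other dipole modes have $\omega^2\ge\Lambda$, where

$$\Lambda=\min_{s=c,2}\big(\omega_s^2+2\min_k\omega_{k,s}^2\big).$$

The coupling $D_e$ is purely kinetic. It has the form of Andreev-Bashkin entrainment [17], although here it arises at mean-field level.

For a coupling mass $S\ge0$, set $p=\omega_c^2(1+S/M_c)$, $q=\omega_2^2(1+S/M_h)$ and

$$\lambda_\pm(S)=\frac{p+q}{2}\pm\sqrt{\frac{(p-q)^2}{4}+\frac{\omega_c^2\omega_2^2S^2}{M_cM_h}}. \tag{8}$$

Let $L$ be the depolarization factor of $\mathcal C$ along $z$, equal to $1/3$ for a sphere [18]. With bars denoting geometric means over the three axes, define

$$\xi=\frac{5|\mathcal C|}{2L|\mathcal H|}=\frac{5}{2L}\Big(\theta\,\frac{g_{11}N_1m_2\bar\omega_2^2}{g_{22}N_hm_c\bar\omega_c^2}\Big)^{3/5},\qquad \frac1{S_+}=\frac1{\beta M_c}+\frac{(1/\xi-1)_+}{M_h}.$$

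**Result 2.** *In the TF regime with $\mathcal C\subset\mathcal H$:*

*(a) A number $\lambda<\Lambda$ is a squared dipole frequency if and only if $\lambda=\lambda_\pm(S(\lambda))$. The function $S(\lambda)$, defined in Eq. (B2), is nonincreasing and obeys*

$$\int_{\mathcal C}\Big[\frac1{\beta\rho_c}+\frac{\Lambda}{\Lambda-\lambda}\Big(\frac1{\rho_c}+\frac1{\rho_h}\Big)\Big]^{-1}\le S(\lambda)\le S_+. \tag{9}$$

*(b) At every coupling, $\omega_\pm^2\le\lambda_\pm(S_+)$ and*

$$\omega_b^2-\omega_-^2>\frac{M_cM_h(\omega_c^2-\omega_2^2)^2}{M(M_c\omega_2^2+M_h\omega_c^2)}. \tag{10}$$

*(c) As $\theta\to0^+$ at fixed $\alpha<\sqrt{g_{22}/g_{11}}$, the lower mode has*

$$\frac{\omega_-^2}{\omega_2^2}=1+\xi+o(\xi),\qquad \frac{Z_1}{Z_h}=\frac{M_h}{M_c}\,\frac{\omega_2^2}{\omega_c^2-\omega_2^2}\,\xi+o(\xi), \tag{11}$$

*where $Z_h$ is the CM of the halo. If $\omega_c^2<\Lambda$ at threshold, as for K-Rb in a spherical trap, then also $\omega_+^2/\omega_c^2=1+\xi M_h/M_c+o(\xi)$.*

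The bounds in Eq. (9) agree to first order at weak coupling, and the upper one becomes exact at collapse. For $S=\beta M_c$ and $M_h\to\infty$, Eq. (8) gives the known impurity value $\omega_1^2+\beta\omega_2^2$ [2,6].

Equation (11) shows that $\omega_-$ is not monotonic. It equals $\omega_2$ at $g_{12}=0$, exceeds it at intermediate attraction, and returns to it as $\theta^{3/5}$.

The rigid model predicts the opposite. Its spring constant $|g_{12}|\int\partial_zn_1\partial_zn_2$ diverges as $1/\theta$, which gives $\omega_-\to\omega_b$ and $\omega_+\to\infty$. That spring, however, only binds species 1 to the core atoms of species 2. The halo can flow around and through the core, and the mass it entrains vanishes with the core volume.

## IV. General results and discussion

We now restore quantum pressure and the LHY term, and allow either sign of $\theta$. Let $R$, $\mu_0$ and $n_0$ be the TF radius along $z$, the chemical potential and the peak density of $N_2$ atoms of species 2 alone. Set $\epsilon=\hbar\omega_2/\mu_0$ and $\kappa=(n_0a_{22}^3)^{1/2}$, with $a_{22}$ the scattering length, and define

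$$\sigma=\epsilon+\kappa^{4/13}+\begin{cases}\theta^{2/5},&\theta\ge0,\\ |\theta|^3/\kappa^2,&\theta<0.\end{cases} \tag{12}$$

Small $\sigma$ means a large, dilute cloud near threshold. Up to a constant, $|\theta|^3/\kappa^2$ is the binding energy per atom of the bulk liquid in units of $\mu_0$. The atom number in units of the critical number for self-binding [8] scales as $|\theta|^{5/2}/(\kappa\epsilon^3)$ and may be arbitrarily large. The plain GP equations correspond to $\kappa=0$ and $\theta\ge0$.

As in Ref. [5], we start from the ground state and suddenly displace the traps along $z$ by $\Delta_1$ and $\Delta_2$. Let $d=\max_i|\Delta_i|/R$ and

$$\Delta_c=\frac{m_1\omega_1^2\Delta_1+\gamma m_2\omega_2^2\Delta_2}{m_c\omega_c^2}.$$

**Result 3.** *Let $\gamma=\sqrt{g_{11}/g_{22}}$ and $\gamma\alpha\le1$. There is a constant $C$, depending only on $\alpha$ and on the ratios of masses, trap frequencies and intraspecies couplings, such that the following holds for small enough $\sigma$ and $d$.*

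*(a) If $\gamma\alpha<1$, the lowest dipole frequency satisfies $0<\omega_-^2/\omega_2^2-1\le C\sigma^{1/3}$.*

*(b) The solution of the nonlinear time-dependent equations satisfies*

$$\begin{aligned}Z_1(t)&=\Delta_c(1-\cos\omega_ct),\\ Z_2(t)&=\gamma\alpha\,\Delta_c(1-\cos\omega_ct)+(1-\gamma\alpha)\,\Delta_2(1-\cos\omega_2t),\end{aligned} \tag{13}$$

*up to errors of at most $CR(1+\omega_2t)(d^{4/3}+\sigma^{2/3})$.*

When $\sigma^{2/3}\ll d\ll1$, the error is small compared with the displacement for many periods. Part (b) does not use the ordering of $\omega_1$ and $\omega_2$, so exchanging the species covers $\gamma\alpha>1$. The core frequency is then unchanged, and the halo oscillates at $\omega_1$.

Thus, in this limit, $\omega_b$ coincides with one of the lines only at the composition $N_2/N_1=\sqrt{g_{11}/g_{22}}$, where the halo disappears. At any other composition it is the centroid (4) of two distinct lines.

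For the parameters of Ref. [5], $(\omega_1,\omega_2)=2\pi\times(185,135)$ Hz and $\gamma\simeq1.14$. The limiting lines lie at 135 and 151 Hz for every $\alpha<0.87$, whereas Eq. (1) gives 144 Hz at $\alpha=0.4$. The experimental signature is a beat in the Rb motion while K oscillates at a single frequency. This reverses the pattern seen at weak attraction [5].

These results do not contradict the measurements, which were taken outside the asymptotic regime. At $a_{12}=-70a_0$ and $\alpha=0.4$, the formulas of Sec. III give $\xi\approx0.9$. The leading term of $Z_1/Z_h$ in Eq. (11), which must be small for unlocking, is then about 3. Result 2(b) gives $\omega_-/2\pi\le143$ Hz, only about 1% below $\omega_b$. Unlocking requires a core much smaller than the halo, hence more atoms in weaker traps and a coupling close to threshold.

Our analysis is at zero temperature and neglects atom losses. We have not evaluated the constant in Result 3, and that result does not cover droplets whose binding energy per atom is comparable to or larger than $\mu_0$.

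## V. Conclusions

We have determined how the dipole dynamics of a large attractive mixture behaves at the mean-field collapse. The locked frequency is always an upper bound. In the TF regime it exceeds the lower frequency by a finite, explicit amount whenever a halo surrounds the core. Near threshold the attraction binds only a core of fixed composition, which oscillates independently of the excess atoms. This persists with quantum pressure and quantum fluctuations, also for self-bound cores. The weights of the two lines measure the fraction of bound atoms, and could be used to follow droplet formation inside the trap.

## Appendix A: Proof of Result 1

The ground state has $\psi_i>0$ and $h_i\psi_i=\mu_i\psi_i$, where $h_i=-\hbar^2\nabla^2/2m_i+V_i+\mathcal E_i$. In density-phase variables, the Bogoliubov equations give $\omega_-^2=\min W/T$ over fluctuations $\delta n_i$ of dipole parity, with

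$$W=\int\Big[\sum_{ij}\mathcal E_{ij}\delta n_i\delta n_j+\sum_i\frac{\hbar^2n_i}{4m_i}\Big|\nabla\frac{\delta n_i}{n_i}\Big|^2\Big],$$

$$T=\sum_im_i\min_{\nabla\cdot\mathbf j_i=-\delta n_i}\int\frac{|\mathbf j_i|^2}{n_i}=\sum_im_i\sup_\phi\frac{(\int\phi\,\delta n_i)^2}{\int n_i|\nabla\phi|^2}. \tag{A1}$$

*Monotonicity.* Rearrange both $\psi_i$ into symmetric decreasing functions of $z$. This does not raise the kinetic energy, and it lowers the trap energy unless the functions are unchanged [19]. The only other term that can change is

$$\iint\mathcal E_{12}(s,s')\,\big|\{n_1>s\}\cap\{n_2>s'\}\big|\,ds\,ds'.$$

It does not increase, because the overlaps grow and $\mathcal E_{12}<0$. The ground state is therefore even and nonincreasing in $|z|$, and likewise in $|x|$ and $|y|$.

Put $v_i=-\partial_z\psi_i$ and $e_i=-\partial_zn_i=2\psi_iv_i$. Differentiating the GP equations gives

$$(h_i-\mu_i)v_i=\psi_i\Big(m_i\omega_i^2z-\sum_j\mathcal E_{ij}e_j\Big). \tag{A2}$$

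At a zero of $v_i\ge0$ with $z>0$, the left side would be $\le0$ and the right side $>0$. Hence $v_i>0$ for $z>0$, and any odd fluctuation can be written as $\delta n_i=e_iu_i$ with $u_i$ even.

*Lower bound.* The gradient term of $W$ equals $2\sum_i\int v_iu_i(h_i-\mu_i)(v_iu_i)$. Integrating by parts and using Eq. (A2), we obtain

$$W=\sum_i\int\Big[m_i\omega_i^2\,ze_iu_i^2+\frac{\hbar^2}{m_i}v_i^2|\nabla u_i|^2\Big]+\int|\mathcal E_{12}|\,e_1e_2(u_1-u_2)^2. \tag{A3}$$

In $T$, choose the current along $z$, even in $z$, with $j_i=\int_z^\infty e_iu_i\,dz'$ for $z>0$. The Cauchy-Schwarz inequality gives $j_i^2\le n_i\int_z^\infty e_iu_i^2\,dz'$. Exchanging the order of integration yields

$$T\le\sum_im_i\int ze_iu_i^2.$$

Therefore

$$W-\omega_2^2T\ge m_1(\omega_1^2-\omega_2^2)\int ze_1u_1^2+\int|\mathcal E_{12}|\,e_1e_2(u_1-u_2)^2,$$

which is positive unless $u_1=u_2=0$. The trapped spectrum is discrete, so the minimum is attained and $\omega_->\omega_2$.

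*Upper bound.* The choice $u_1=u_2=1$ gives $W=\sum_iM_i\omega_i^2$ and $T=M$, so $\omega_-\le\omega_b$. Equality would make the rigid translation a normal mode. By Eq. (A2), this requires $\omega_1=\omega_2$.

## Appendix B: Proof of Result 2

*Mapping.* The TF functional is convex. The profiles (6) satisfy its minimum conditions inside $\mathcal H$ by construction, and outside because the $V_i$ increase along rays.

The hydrodynamic equations are $\omega^2\delta n_i=-\nabla\cdot(n_i\nabla\delta\mu_i)/m_i$. They make the ratio of $\sum_i\int n_i|\nabla\delta\mu_i|^2/m_i$ to $\sum_i\int\delta n_i\delta\mu_i$ stationary. Set

$$\delta\mu_2=g_{22}\delta n_h\equiv m_2\varphi_h,\qquad \delta\mu_1+\gamma\delta\mu_2=\theta g_{11}\delta n_1\equiv m_c\varphi_c.$$

The denominator becomes $B$. The numerator becomes $D_0+D_e$, by $n_2=n_h+\gamma n_1$ and the identity

$$\frac{|m_c\mathbf a-\gamma m_2\mathbf b|^2}{m_1}+\gamma m_2|\mathbf b|^2=m_c|\mathbf a|^2+\beta m_c|\mathbf a-\mathbf b|^2.$$

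*Uncoupled spectrum.* The modes of one TF condensate with trap frequencies $\omega_k$ are polynomials. On their top-degree part, the wave operator acts as

$$\sum_k\omega_k^2x_k\partial_k+\tfrac12\Big(\sum_k\omega_k^2x_k^2\Big)\nabla^2.$$

With the Bose operators $c_k^\dagger=\sqrt{\omega_k}\,x_k$ and $c_k=\partial_k/\sqrt{\omega_k}$, this equals $\sum_k\omega_k^2c_k^\dagger c_k+\frac12K^\dagger K$, where $K=\sum_k\omega_kc_k^2$. Dipole modes of degree at least 3 thus have $\omega^2\ge\omega_z^2+2\min_k\omega_k^2$. It follows that $D_0\ge\Lambda B$ on functions orthogonal to the two Kohn modes.

*Part (a).* Write $(\varphi_c,\varphi_h)=(A_cz,A_hz)+w$, with $w=(w_c,w_h)$ orthogonal to the Kohn modes. For $\lambda<\Lambda$, the form $D_0+D_e-\lambda B$ is positive definite in $w$. Minimizing over $w$ leaves

$$M_c\Big(1-\frac\lambda{\omega_c^2}\Big)A_c^2+M_h\Big(1-\frac\lambda{\omega_2^2}\Big)A_h^2+S(\lambda)(A_c-A_h)^2, \tag{B1}$$

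$$S(\lambda)=\min_w\Big\{D_0[w]-\lambda B[w]+\beta\int\rho_c|\hat{\mathbf z}+\nabla w_c-\nabla w_h|^2\Big\}. \tag{B2}$$

The number $\lambda$ is an eigenvalue exactly when the form (B1) is singular, that is, when $\lambda=\lambda_\pm(S(\lambda))$.

For the lower bound in Eq. (9), use $D_0-\lambda B\ge(1-\lambda/\Lambda)D_0$. Then keep only the region $\mathcal C$ and minimize pointwise over the two gradients.

For the upper bound, let $f$ equal $z$ in $\mathcal C$ and be harmonic and decaying outside. This is the potential of a uniformly polarized ellipsoid, for which $\int|\nabla f|^2=|\mathcal C|/L$ [18]. Since $\rho_h\le\rho_h(0)=5M_h/(2|\mathcal H|)$,

$$F\equiv\int\rho_h|\nabla f|^2\le\xi M_h.$$

Take $w_c=0$ and $w_h=\tau(f-bz)$, where $b=\int\rho_h\partial_zf/M_h$ ensures orthogonality. Without the term $-\lambda B$, the bracket in Eq. (B2) equals

$$\tau^2(F-b^2M_h)+\beta M_c[1-\tau(1-b)]^2.$$

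Its minimum $S'$ over $\tau$ obeys

$$\frac1{S'}=\frac1{\beta M_c}+\frac{(1-b)^2}{F-b^2M_h}\ge\frac1{\beta M_c}+\Big(\frac1F-\frac1{M_h}\Big)_+\ge\frac1{S_+}.$$

The first inequality reduces to $(F-bM_h)^2\ge0$. Hence $S\le S'\le S_+$.

*Part (b).* Apply the min-max principle to the two-dimensional space $(A_cz,\,A_hz+(A_c-A_h)w_h)$, with the $w_h$ just found. Dropping the positive contribution of $w_h$ to $B$ gives $\omega_\pm^2\le\lambda_\pm(S_+)$, with no restriction involving $\Lambda$.

The vector $A_c=A_h$ is not an eigenvector of the reduced problem, so

$$\lambda_-(S_+)<\frac{M}{M_c/\omega_c^2+M_h/\omega_2^2}.$$

Subtracting this from Eq. (4) gives Eq. (10).

*Part (c).* Let $\ell=|\mathcal C|^{1/3}\to0$, with $\lambda$ bounded away from $\Lambda$. We have $S\le\xi M_h[1+o(1)]=O(\ell^3)$, and we need the matching lower bound.

For the minimizer of Eq. (B2), both $D_0[w]$ and the last term are $O(\ell^3)$. Hence $\int\rho_c|\hat{\mathbf z}-\nabla w_h|^2\to0$, while $\int\rho_c=M_c$ stays finite.

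Fix a large $\Lambda'$, and let $w'$ be the part of $w_h$ in halo modes with $\omega^2>\Lambda'$. The remainder is a polynomial of bounded degree with $D_0\to0$, so its gradient tends to zero uniformly. All discarded terms in Eq. (B2) are nonnegative, so

$$S\ge(1-\lambda/\Lambda')\int\rho_h|\nabla w'|^2.$$

The rescaled fields $(\nabla w')(\ell\mathbf y)$ are locally bounded in $L^2$. Any weak limit is a square-integrable gradient on $\mathbb R^3$, equal to $\hat{\mathbf z}$ on the rescaled core. By the Dirichlet principle, its squared norm is at least that of the rescaled $\nabla f$, namely $1/L$. Lower semicontinuity then gives

$$\liminf\frac{S}{\xi M_h}\ge1-\limsup\frac{\lambda}{\Lambda'}.$$

Letting $\Lambda'\to\infty$ proves $S=\xi M_h[1+o(1)]$. Expanding Eq. (8) gives the frequencies.

Finally, $w$ carries no dipole moment, so $Z_1=A_c/\omega_c^2$ and $Z_h=A_h/\omega_2^2$. Equation (B1) gives $A_c/A_h=S/[S+M_c(1-\lambda/\omega_c^2)]$, which yields the amplitude ratio in Eq. (11).

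## Appendix C: Proof of Result 3

We measure lengths, times, masses and densities in units of $R$, $1/\omega_2$, $m_2$ and $n_0$. Then $\hbar=\epsilon/2$, the $N_i$ and $g_{ii}$ are of order one, and $\mathcal E_{\rm LHY}$ is bounded above and below by constant multiples of $\kappa n^{5/2}$, with $n=n_1+n_2$. The letters $C,c$ denote positive constants that may change from line to line.

The energy is coercive and the nonlinearity is energy-subcritical, so ground states and global solutions exist by standard theory [20]. Our strategy combines energy control with a local momentum balance, as in the analysis of soliton motion [21].

*1. Energy estimate.* Let $\delta g=g_{12}+\sqrt{g_{11}g_{22}}$, which is $O(|\theta|)$ and has the sign of $\theta$. Then

$$\mathcal E=\tfrac12g_{22}n_h^2+\mathcal F,\qquad \mathcal F=\delta g\,n_1n_2+\mathcal E_{\rm LHY}.$$

Let $\bar n=(\mu-V_2)_+/g_{22}$ be the TF profile with $N_h$ atoms, $\mathcal H$ its support and $E_*$ its TF energy. Put $\nu=n_h-\bar n$. Substituting $V_2=\mu-g_{22}\bar n+(V_2-\mu)_+$ gives the identity

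$$E-E_*=E_{\rm kin}+\int\Big\{[V_1+\gamma\min(V_2,\mu)]n_1+(V_2-\mu)_+n_2+\tfrac12g_{22}\nu^2+\mathcal F\Big\}.$$

For $\theta<0$, Young's inequality gives $\frac32|\delta g|n_1n_2\le\frac12\mathcal E_{\rm LHY}+C(|\theta|^3/\kappa^2)n$. Thus, for either sign of $\theta$,

$$Y\equiv E_{\rm kin}+\int\Big[|\mathbf r|^2n_1+(V_2-\mu)_+n_2+\nu^2+|\delta g|n_1n_2+\mathcal E_{\rm LHY}\Big]\le C(E-E_*+\sigma). \tag{C1}$$

As a trial state take $n_1=N_1G$ and $n_2=\gamma n_1+G*\bar n$, where $G$ is a normalized Gaussian of variance $\sigma$. Convexity of the kinetic energy in the density gives $E_{\rm kin}\le C\epsilon^2/\sigma$, and convolution does not increase $\int\bar n^2$. Hence

$$E-E_*\le C\big(\epsilon^2/\sigma+\sigma+(\theta)_+\sigma^{-3/2}+\kappa\sigma^{-9/4}\big)\le C\sigma.$$

The ground state therefore has $Y\le C\sigma$.

*2. The hypothesis of Result 1 holds.* Let $s_i=\max n_i$ and $s=s_1+s_2$. At the maximum of $\psi_i$, the GP equation gives

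$$g_{ii}s_i+g_{12}s_j+c\kappa s_i^{3/2}\le\mu_i\qquad(j\ne i).$$

Adding the first inequality to $\gamma$ times the second gives $c\kappa s^{3/2}\le\mu_1+\gamma\mu_2+C|\theta|s$.

Each $\mu_i$ is the lowest eigenvalue of $h_i$. Test both operators with one fixed smooth function of compact support. Since

$$\mathcal E_1+\gamma\mathcal E_2\le C(n+\kappa n^{5/2}),$$

Eq. (C1) gives $\mu_1+\gamma\mu_2\le C$. It follows that $\kappa s^{1/2}\le C(|\theta|+\kappa^{2/3})$, and so $\mathcal E_{12}=g_{12}+O(\kappa s^{1/2})<0$ for small $\sigma$. By Appendix A, the ground state is even and $\omega_->\omega_2$.

*3. Localization.* Suppose $Y\le C\ell^3$ with $\ell$ small. Then

$$\int_{|\mathbf r|>\ell}n_1\le C\ell,\qquad \int_{|\mathbf r|>\ell}|\mathbf r|n_1\le C\ell^2,\qquad \int_{|\mathbf r|<2\ell}|n_h|\le C\ell^3. \tag{C2}$$

Define $\Phi=z\chi(|\mathbf r|/\ell)$, where $0\le\chi\le1$ is smooth, equal to 1 on $[0,1]$ and zero beyond 2.

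*4. Part (a).* Take $\ell=\sigma^{1/3}$, and a fixed smooth even cutoff $0\le\zeta\le1$ of compact support, equal to 1 on $\mathcal H$. In Eq. (A1) choose

$$\delta n_1=0,\qquad \delta n_2=z\zeta\min(1,n_2/\ell),\qquad \phi=z-\Phi.$$

Let $J=\int_{\mathcal H}z^2$. Integrating $N_h=-\int z\,\partial_z\bar n$ gives $J=g_{22}N_h/(m_2\omega_2^2)$.

We first bound $W$. Outside $\mathcal H$ we have $n_2=\gamma n_1+\nu$, and therefore $\min(1,n_2/\ell)^2\le2\gamma n_1/\ell+2\nu^2/\ell^2$. This gives $\int\delta n_2^2\le J+C\ell$. The LHY part of $\mathcal E_{22}$ contributes at most $C\kappa$. Since $\delta n_2/n_2=z\zeta/\max(n_2,\ell)$, the gradient term is at most $C(\epsilon^2+E_{\rm kin})/\ell^2\le C\ell$. Thus

$$W\le g_{22}J+C\ell.$$

We next bound $T$. Inside $\mathcal H$, the condition $n_2<\ell$ requires $\bar n<2\ell$ or $|\nu|>\ell$. Both sets have volume at most $C\ell$. As $\phi\,\delta n_2\ge0$ everywhere, $\int\phi\,\delta n_2\ge J-C\ell$. Equation (C2) also gives $\int n_2|\nabla\phi|^2\le N_h+C\ell$. Hence

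$$\omega_-^2\le\frac{(g_{22}J+C\ell)(N_h+C\ell)}{m_2(J-C\ell)^2}\le\omega_2^2+C\sigma^{1/3}.$$

*5. Part (b).* After the displacement, $E-\sum_iM_i\omega_i^2\Delta_iZ_i$ is conserved, and $Z_i(0)=0$.

We have $|Z_i|\le C(\sqrt Y+Y)$. For $Z_1$ this follows from the term $|\mathbf r|^2n_1$ in $Y$. For $Z_2$, use $n_2=\gamma n_1+\bar n+\nu$ inside a large fixed ball, where $\bar n$ drops out by parity, and use $|z|\le C(V_2-\mu)$ outside it.

Equation (C1) then gives $Y\le C\sigma+Cd(\sqrt Y+Y)$. For small $d$ this implies $Y\le C\ell^3$ at all times, where now $\ell^3=\sigma+d^2$.

Let $Q=\int(m_1n_1+m_2n_2)\Phi$, and let $\tilde V_i$ be the displaced traps. The continuity and momentum equations give the local virial identity

$$\ddot Q=\sum_i\int\Big[\frac{\hbar^2}{m_i}\sum_{kl}\partial_k\partial_l\Phi\,{\rm Re}(\partial_k\psi_i^*\partial_l\psi_i)-\frac{\hbar^2}{4m_i}n_i\nabla^4\Phi-n_i\nabla\tilde V_i\cdot\nabla\Phi\Big]+\int P\,\nabla^2\Phi,$$

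with pressure

$$P=\tfrac12g_{22}(\bar n+\nu)^2+\delta g\,n_1n_2+\tfrac32\mathcal E_{\rm LHY}.$$

The second derivatives of $\Phi$ are $O(1/\ell)$ and vanish for $|\mathbf r|>2\ell$. The terms are estimated as follows.

- The first kinetic term is $O(Y/\ell)=O(\ell^2)$. The second is $O(\epsilon^2/\ell^3)=O(\ell^3)$.
- In the pressure, $\bar n^2$ drops out by parity. The term in $\bar n\nu$ contributes $O(\ell^{1/2}Y^{1/2})=O(\ell^2)$, and the rest contributes $O(Y/\ell)$.
- In the force, write $n_2=\gamma n_1+n_h$. Since $\nabla\Phi=\hat{\mathbf z}$ for $|\mathbf r|<\ell$ and $d\le\ell$, Eq. (C2) shows that this term is $-M_c\omega_c^2(Z_1-\Delta_c)+O(\ell^2)$.

Equation (C2) also gives $Q=M_cZ_1+O(\ell^2)$. Therefore

$$\ddot Q+\omega_c^2(Q-M_c\Delta_c)=O(\ell^2). \tag{C3}$$

Now let $X=M_1Z_1+M_2Z_2=M_cZ_1+X_h$, with $X_h=m_2\int zn_h$. Internal forces cancel in the total momentum, so that exactly

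$$\ddot X=-M_c\omega_c^2(Z_1-\Delta_c)-\omega_2^2(X_h-M_h\Delta_2).$$

The difference $Q_h=X-Q=X_h+O(\ell^2)$ thus satisfies

$$\ddot Q_h+\omega_2^2(Q_h-M_h\Delta_2)=O(\ell^2). \tag{C4}$$

The initial state is real and even, so $Q$, $Q_h$ and their time derivatives vanish at $t=0$. Integrating Eqs. (C3) and (C4), and using $Z_2=\gamma\alpha Z_1+X_h/M_2$, gives Eq. (13). The error is $O((1+t)\ell^2)$, and $\ell^2\le\sigma^{2/3}+d^{4/3}$.

## References

[1] W. Kohn, Phys. Rev. **123**, 1242 (1961).

[2] I. Ferrier-Barbut *et al.*, Science **345**, 1035 (2014).

[3] T. Bienaimé *et al.*, Phys. Rev. A **94**, 063652 (2016).

[4] K. E. Wilson *et al.*, Phys. Rev. Research **3**, 033096 (2021).

[5] L. Cavicchioli, C. Fort, M. Modugno, F. Minardi, and A. Burchianti, *Dipole dynamics of an interacting bosonic mixture*, arXiv:2207.13599.

[6] C. Fort and M. Modugno, *Dipole modes of a trapped bosonic mixture: Fate of the sum-rule approach*, arXiv:2208.03159.

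[7] T. Miyakawa, T. Suzuki, and H. Yabu, Phys. Rev. A **62**, 063613 (2000).

[8] D. S. Petrov, Phys. Rev. Lett. **115**, 155302 (2015).

[9] M. Nilsson Tengstrand and S. M. Reimann, *Droplet-superfluid compounds in binary bosonic mixtures*, arXiv:2110.15675.

[10] T. A. Flynn, N. A. Keepfer, N. G. Parker, and T. P. Billam, *Trapped imbalanced quantum droplets*, arXiv:2309.04300.

[11] J. C. Pelayo *et al.*, *Droplet-gas phases and their dynamical formation in particle imbalanced mixtures*, arXiv:2506.09314.

[12] A. A. Svidzinsky and S. T. Chui, *Normal modes and stability of phase separated trapped Bose-Einstein condensates*, arXiv:cond-mat/0212205.

[13] K. Y. Jee and E. Mueller, *Drag in Bose-Fermi mixtures*, arXiv:2008.04083.

[14] F. Ancilotto, M. Barranco, M. Guilleumas, and M. Pi, Phys. Rev. A **98**, 053623 (2018).

[15] T.-L. Ho and V. B. Shenoy, Phys. Rev. Lett. **77**, 3276 (1996); F. Riboli and M. Modugno, Phys. Rev. A **65**, 063614 (2002).

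[16] S. Stringari, Phys. Rev. Lett. **77**, 2360 (1996).

[17] A. F. Andreev and E. P. Bashkin, Sov. Phys. JETP **42**, 164 (1975).

[18] L. D. Landau and E. M. Lifshitz, *Electrodynamics of Continuous Media*, §§4 and 8.

[19] E. H. Lieb and M. Loss, *Analysis*, 2nd ed. (AMS, 2001), Chap. 3 and Sec. 7.17.

[20] T. Cazenave, *Semilinear Schrödinger Equations* (AMS, 2003).

[21] J. C. Bronski and R. L. Jerrard, Math. Res. Lett. **7**, 329 (2000).
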